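# The fundamental theorem for rank one algebraic groups and for Ree unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tits attached a geometry, the *web*, to each rank one group with non-abelian root groups, and asked whether every automorphism of the web comes from the group. We prove this for all simple algebraic groups of relative rank one with non-abelian root groups, over every infinite field and in every characteristic. We also prove it for unitary groups over arbitrary infinite skew fields. Finally, we determine the automorphism group of the Ree unital over every infinite field, perfect or not.

## 1. Introduction

A *Moufang set* is a set $X$ with permutation groups $U_x$ ($x\in X$), such that $U_x$ fixes $x$, acts regularly on $X\setminus\{x\}$, and permutes the groups $U_y$ by conjugation. An *isomorphism* is a bijection that conjugates one family of root groups $U_x$ onto the other.

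Suppose that the centre $Z_x$ of $U_x$ satisfies $1\ne Z_x\ne U_x$. The *web* has point set $X$ and blocks
$$B(x,y)=\{x\}\cup yZ_x\qquad(x\neq y).$$
Tits's problem, as formulated in [Str], asks for a "fundamental theorem": is every automorphism of the web an automorphism of the Moufang set?

### Previous results

The known results treat one family at a time.

* **Hermitian unitals.** O'Nan [ON] settled the finite case. Stroppel and Van Maldeghem [SV] treated certain skew fields, including involutions of the second kind. Stroppel [St] treated commutative fields, and quaternion fields with the standard involution.
* **Polar unitals.** De Medts and Van Maldeghem [DV] settled type $F_4$. For unitals in planes over composition algebras, Knarr and Stroppel [KS] embedded the automorphism group in the automorphism group of the group generated by translations. They described it completely over suitable ground fields.
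* **Frobenius-twisted groups.** The Suzuki groups are treated in [VM], the Ree groups in [HSV], and the groups from polarities of $F_4$-quadrangles in [Str].

I know of no previous general result for algebraic groups, and of none for the trialitarian forms or for types $E_7$ and $E_8$.

The web of a Ree group is not a linear space. The natural linear space for that group is the *Ree unital* [Lü]. In the finite case its automorphism group is known, for example from Kantor's classification [Ka]. For general fields, [HSV] notes that the corresponding theorem is unproved, and studies other geometries instead.

### New results

**Theorem A.** *Let $\mathbf G$ be an absolutely simple adjoint group of relative rank one over an infinite field $k$, with non-abelian root groups. Let $G^+\le \mathbf G(k)$ be generated by the root groups. Every isomorphism between the webs of two such groups is an isomorphism of Moufang sets. The automorphism group of the web of $\mathbf G$ is $\operatorname{Aut}(G^+)$.*

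This covers the classical forms and the exceptional forms
$${}^{3,6}D_{4,1}^{9},\quad {}^2E_{6,1}^{29},\quad {}^2E_{6,1}^{35},\quad E_{7,1}^{48},\quad E_{7,1}^{66},\quad E_{8,1}^{91},\quad E_{8,1}^{133},\quad F_{4,1}^{21}.$$
Over a finite field, only the hermitian unitals of [ON] occur. So Theorem A completes the solution of Tits's problem for algebraic groups.

**Theorem B.** *Let $D$ be an infinite skew field with involution. Let $f$ be a non-degenerate trace-valued skew-hermitian form of Witt index one on a $D$-space $V$ of dimension at least $3$, possibly infinite. Every automorphism of the linear space of isotropic points and hyperbolic lines is an automorphism of the unitary Moufang set. If the symmetric elements generate the ring $D$, then every automorphism is induced by a semilinear bijection of $V$.*

**Theorem C.** *Let $K$ be an infinite field of characteristic $3$ with an endomorphism $\theta$ such that $x^{\theta^2}=x^3$. The automorphism group of the Ree unital over $(K,\theta)$ is $R\rtimes\operatorname{Aut}(K,\theta)$. Here $R$ is the Ree group, and $\operatorname{Aut}(K,\theta)$ is the group of field automorphisms commuting with $\theta$.*

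The guiding idea comes from [HSV]: fix a point, and recognise the layers of its root group from the blocks through it. The last step in the proof of Theorem C adapts an argument of that paper, which excludes a second "parallel class" by cubing an element of order nine.

## 2. A criterion for the fundamental theorem

Permutations act on the right. Let $H_{xy}$ be the stabiliser of both $x$ and $y$ in $\langle Z_x,Z_y\rangle$. Consider these conditions, for $x\ne y$:

* **(L)** $B(x,y)=B(y,x)$.
* **(H)** $U_x=[U_x,H_{xy}]\,Z_x$.

By double transitivity it suffices to check them for one pair.

We always have $B(x,y')=B(x,y)$ for $y'\in B(x,y)\setminus\{x\}$. Under (L), therefore, any two points $x,y$ lie on a unique block, written $xy$. There is more than one block because $Z_x\neq U_x$.

A *translation with centre $c$* is an automorphism of the web that fixes $c$ and every block through $c$.

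**Lemma 1.** *Under (L), the group of all translations with centre $c$ is $Z_c$.*

*Proof.* The group $Z_c$ consists of translations, and it is transitive on $B\setminus\{c\}$ for each block $B$ through $c$. So it suffices to show that a translation $s$ with centre $c$ that fixes a point $p\neq c$ is trivial.

Let $q\notin cp$, and suppose that $q'=qs$ differs from $q$. Then $c,q,q'$ are distinct and collinear. The block $B=pq'$ is the image of $pq$ under $s$, and it does not contain $q$. Choose $t\in Z_q$ with $q't=c$.

The blocks $B$ and $Bt$ are disjoint. Indeed, suppose that $x$ and $xt$ both lie in $B$. They are distinct, since $t$ fixes only $q$, and both lie on $qx$. This forces $q\in B$.

On the other hand, $Bt$ contains $c$, so it is $s$-invariant. It also contains the point $pt$, which lies on $pq$. Hence $(pt)s\in Bt\cap B$, a contradiction.

Thus $s$ fixes every point off $cp$. Replacing $p$ by such a point gives $s=1$. ∎

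**Theorem 2.** *Every isomorphism between the webs of two Moufang sets satisfying (L) and (H) is an isomorphism of Moufang sets.*

*Proof.* Let $A$ be the automorphism group of the web, and let $C$ be the centraliser of $Z_x$ in $A$. By Lemma 1, the groups $Z_x$, $H_{xy}$ and $C$ are determined by the web. It therefore suffices to prove
$$U_x=[C,H_{xy}]\,Z_x. \tag{1}$$

The group $C$ fixes $x$, the only fixed point of $Z_x$, and it contains $U_x$. Hence $C=C_yU_x$.

Let $c\in C_y$. Since $c$ commutes with $Z_x$, it fixes the block $xy$ pointwise. By Lemma 1 it normalises $Z_y$. As $Z_y$ acts faithfully on $xy$, the element $c$ centralises $Z_y$. So $c$ centralises $H_{xy}$.

It follows that $[cu,h]=[u,h]$ for all $u\in U_x$ and $h\in H_{xy}$. Thus $[C,H_{xy}]=[U_x,H_{xy}]$, and (H) gives (1). ∎

Condition (H) cannot be omitted. The sharply 2-transitive affine group over the real quaternions satisfies (L). Its web is real affine $4$-space, which has additional automorphisms.

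## 3. Proof of Theorem A

We use the standard structure theory [Bo, §§14, 21], [BT1]. The set $X$ consists of the minimal parabolic $k$-subgroups. Choose a maximal split torus $\mathbf S$, and let $x,y$ be the two members of $X$ containing it.

Since the root groups are non-abelian, the relative roots are $\pm\alpha,\pm2\alpha$. We have $U_x=\mathbf U(k)$, where $\mathbf U$ is the unipotent radical of $x$. The subgroup $\mathbf U_{2\alpha}$ is central in $\mathbf U$. The quotient $\mathbf U(k)/\mathbf U_{2\alpha}(k)$ is a $k$-vector space on which $\mathbf S(k)$ acts through $\alpha$.

**The centre is $\mathbf U_{2\alpha}(k)$.** We include the argument to cover small characteristics. Let $\mathbf T\supseteq\mathbf S$ be a maximal $k$-torus. Say that an absolute root has *level* $i$ if it restricts to $i\alpha$.

The group $\mathbf U(k)$ is dense in $\mathbf U$. The centre of $\mathbf U(\bar k)$ is $\mathbf T$-stable, and hence is a product of absolute root groups. So we must show that no root $\beta$ of level 1 has a central root group.

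Let $\Delta$ be the set of roots of level 2 with the same length as $\beta$. This set is non-empty. That is clear in the simply laced case. Otherwise, Tits's tables [T2] leave only $C_{n,1}^{(d)}$ with $2\le d<n$, and $F_{4,1}^{21}$. In both cases all roots of level 1, and some roots of level 2, are short.

The Galois-fixed subspace of $X^*(\mathbf T)\otimes\mathbb R$ is a line, and it contains the sum $\Sigma$ of the roots in $\Delta$. Hence, for an invariant inner product, $(\,\cdot\,,\Sigma)$ is a positive multiple of the level. So $(\beta,\delta)>0$ for some $\delta\in\Delta$. The roots in the span of $\beta$ and $\delta$ then form a system of type $A_2$ with base $\beta,\delta-\beta$. These two root groups do not commute, as required.

**Condition (L).** The centraliser of $\mathbf S$ and the groups $\mathbf U_{\pm2\alpha}$ generate a reductive $k$-subgroup $\mathbf L$ with relative roots $\pm2\alpha$. By its Bruhat decomposition, $B(x,y)$ is the $\mathbf L(k)$-orbit of $x$. Likewise $B(y,x)$ is the orbit of $y$. These orbits coincide.

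**Condition (H).** The group $M=\langle Z_x,Z_y\rangle$ is doubly transitive on $B(x,y)$, so it contains an element $n$ interchanging $x$ and $y$. This element normalises and inverts $\mathbf S$. Since $\mathbf S(k)$ normalises $M$, we get
$$s^2=n^{-1}s^{-1}ns\in H_{xy}\qquad(s\in\mathbf S(k)).$$
As $k$ is infinite, we can choose $s$ with $\alpha(s)^2\ne1$. Then $s^2$ acts on $U_x/Z_x$ as a scalar different from $1$. This proves (H).

Theorem 2 now gives the first assertion. In particular, the automorphism group of the web normalises $G^+$. It embeds in $\operatorname{Aut}(G^+)$, since a permutation centralising $U_x$ fixes $x$.

Conversely, Borel and Tits [BT2, §8] show that every automorphism of $G^+$ is the composite of a field automorphism $\sigma$ and a $k$-isogeny ${}^\sigma\mathbf G\to\mathbf G$. Such a map permutes the root groups. It is therefore induced by an automorphism of the Moufang set, and hence of the web. ∎

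## 4. Proof of Theorem B

Write the right vector space $V$ as $D\oplus V_0\oplus D$, with
$$f\big((x,v,y),(x',v',y')\big)=\bar xy'-\bar yx'+f_0(v,v')$$
and $f_0$ anisotropic. The isotropic points are $\infty=(1,0,0)D$ and the points $(t,v,1)D$ with $t-\bar t=f_0(v,v)$. Put $o=(0,0,1)D$. The group $U_\infty$ consists of the maps
$$(x,v,y)\mapsto(x+f_0(w,v)+ty,\ v+wy,\ y),\qquad t-\bar t=f_0(w,w).$$

The commutator map is $f_0(w,w')+\overline{f_0(w,w')}$, up to sign. The map $d\mapsto d+\bar d$ is non-zero, since otherwise $f_0$ would be alternating. So the centre is given by $w=0$, and $U_\infty/Z_\infty\cong V_0$. The blocks of the web are thus the sets of isotropic points on hyperbolic lines, and (L) holds.

The group $M=\langle Z_\infty,Z_o\rangle$ is induced by linear maps that are trivial on $V_0$. On $D\oplus D$, they are generated by the elementary matrices with symmetric entries. So $M$ contains
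$$\tau:(x,v,y)\mapsto(-y,v,x),$$
as well as $\operatorname{diag}(s,1,s^{-1})$ for every symmetric $s\ne0$. Thus $H_{\infty o}$ acts on $V_0$ by right multiplications, and these include multiplication by every such $s$.

There is a symmetric $s\neq0,1$. Otherwise the characteristic is 2, and the identity $d^2-(d+\bar d)d+\bar dd=0$ gives $d^4=d$ for all $d$. Then $D$ would be commutative by Jacobson's theorem, and hence finite. So (H) holds, and Theorem 2 gives the first assertion.

Now suppose that the symmetric elements generate $D$, and let $\varphi$ be an automorphism. We may assume that it fixes $\infty$ and $o$. It then normalises $U_\infty$, $M$ and $H_{\infty o}$. So it induces an additive bijection $\psi$ of $V_0$ that normalises the ring of all right multiplications. Hence $\psi(vd)=\psi(v)d^\sigma$ for some $\sigma\in\operatorname{Aut}D$.

Let $v\ne0$, and write the image of $(t,v,1)D$ as $(t',\psi(v),1)D$. The map $\tau$ changes the middle coordinate of the normalised point $(t,v,1)D$ to $vt^{-1}$. Its conjugate $\tau^\varphi\in M$ also interchanges $\infty$ and $o$, so it changes this coordinate to $vt^{-1}e$, for a constant $e\in D^*$. Therefore
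$$\psi(vt^{-1})=\psi(v)\,t'^{-1}e,$$
which gives $t'=et^\sigma$.

Off the block $\infty o$, the map $\varphi$ thus agrees with the collineation induced by $(x,v,y)\mapsto(ex^\sigma,\psi(v),y^\sigma)$. Each point of that block is the intersection of two other blocks, so they agree everywhere. ∎

## 5. Proof of Theorem C

From now on, all computations are in characteristic 3. Exponents lie in $\mathbb Z[\theta]$, where $\theta^2=3$. The fixed field of $\theta$ is $\mathbb F_3$. The map $x\mapsto x^{2+\theta}$ is a bijection of $K^*$, with inverse $x\mapsto x^{2-\theta}$.

### 5.1. The unital

We use Tits's description of the Ree group [T1], [DW]. Our coordinates $(a,t,c)$ equal $(a,a',a''+aa')$ in the notation of [HSV].

Let $U=K^3$ with product
$$(a,t,c)(a',t',c')=(a+a',\ t+t'+aa'^\theta,\ c+c'-at'+a^2a'^\theta).$$
Then
$$(a,t,c)^3=(0,0,-a^{2+\theta}). \tag{2}$$
The group $U$ acts on $X=U\cup\{\infty\}$ by right multiplication. Let $H$ be the group of maps $(a,t,c)\mapsto(\ell a,\ell^{1+\theta}t,\ell^{2+\theta}c)$ with $\ell\in K^*$. Put
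$$\begin{aligned}
z&=c-at,\\
g&=t^\theta-a^{3+\theta}-ac-a^2t,\\
h&=ct-a^\theta t^\theta-c^\theta-a^{3+2\theta},\\
N&=z^2+tg+ah=ah+c^2-a^{3+\theta}t+t^{1+\theta}.
\end{aligned}$$
The function $N$ vanishes only at $o=(0,0,0)$. There is an involution $\omega$ of $X$ that interchanges $o$ and $\infty$, and elsewhere is given in the coordinates $(a,t,z)$ by
$$(a,t,z)\mapsto(-h/N,\ -g/N,\ -z/N). \tag{3}$$
The Ree group $R=\langle U,H,\omega\rangle$ is doubly transitive, with $R_\infty=UH$.

In this section, *blocks* are those of the Ree unital: the fixed sets of the conjugates of the unique involution of $H$. Any two points lie on exactly one block. The blocks through $\infty$ are
$$B_{a,c}=\{(a,t,c):t\in K\}\cup\{\infty\}.$$
We identify the set of these blocks with the plane $\Pi=\{(a,c)\}=K^2$. A *vertical line* is a subset of $\Pi$ given by $a=\text{constant}$. A pair of points is *vertical* if it lies on such a line.

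The element $(0,\beta,0)$ acts on $\Pi$ by $(a,c)\mapsto(a,c-\beta a)$. It follows that $R_\infty$ has exactly two orbits on ordered pairs of distinct points of $\Pi$: the vertical pairs and the others.

A *sphere* is an $R$-image of the union of the blocks in a vertical line. We use one result of [HSV], namely Main Result 2 together with the explicit form in §7 there:

> **(S)** The group of permutations of $X$ preserving the set of spheres is $R\rtimes\operatorname{Aut}(K,\theta)$.

This group clearly preserves the unital. Our task is therefore to recognise the vertical lines from the unital alone.

A *transversal* of a subset of $\Pi$ is a block that avoids $\infty$ and meets all its members. Call a four-element subset of $\Pi$ *special* if it has infinitely many transversals.

### 5.2. Two finiteness lemmas

**Lemma 3.** *If $0\ne\Phi\in K[x,y]$, then $\Phi(\xi,\xi^\theta)=0$ for only finitely many $\xi\in K$.*

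*Proof.* Since $K$ is algebraic over $K^\theta$, we can extend $\theta$ to an automorphism $\vartheta$ of $\bar K$. If the lemma fails, some irreducible curve $C$ over $\bar K$ contains infinitely many points $(\xi,\xi^\theta)$.

The functions $x,y$ are then non-constant on $C$, say of degrees $d_1,d_2$. They have the same degrees on the conjugate curve $C^\vartheta$. The map $(x,y)\mapsto(y,x^3)$ sends our infinitely many points into $C^\vartheta$. So it defines a dominant map $C\to C^\vartheta$, of degree $\delta$ say. Then $d_2=\delta d_1$ and $3d_1=\delta d_2$. This gives $\delta^2=3$, which is impossible. ∎

Extend $\theta$ to the rational function field $\mathcal F=K(x_1,\dots,x_k,y_1,\dots,y_k)$ by $x_i^\theta=y_i$ and $y_i^\theta=x_i^3$. Define
$$d\Phi=\sum_i\frac{\partial\Phi}{\partial x_i}\,dx_i .$$
This derivation vanishes on $K$ and on $\mathcal F^\theta$.

**Lemma 4.** *Let $\Phi_1,\dots,\Phi_k\in\mathcal F$. There are only finitely many $\xi\in K^k$ such that, at $(\xi,\xi^\theta)$, the $\Phi_j$ are defined and vanish, and the $d\Phi_j$ are linearly independent.*

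*Proof.* Such a point $(\xi,\xi^\theta)$ solves the $2k$ equations $\Phi_j=\Phi_j^\theta=0$. With $J=(\partial\Phi_j/\partial x_i)$, their Jacobian at this point is
$$\begin{pmatrix}J&*\\0&J^\theta\end{pmatrix}.$$
It is invertible, so the solution is isolated. A variety has only finitely many isolated points. ∎

### 5.3. Transversals of a vertical pair

For a point with coordinates in $\mathcal F$, put
$$\eta=dc+t\,da=dz+a\,dt-t\,da .$$
We claim that
$$\omega^*\eta=\eta/N. \tag{4}$$
Indeed, (3) gives $N^2\omega^*\eta=-N\,dz+z\,dN+h\,dg-g\,dh$, and
$$\begin{aligned}
dz&=dc-a\,dt-t\,da, & dg&=-z\,da-a\,dc-a^2dt,\\
dh&=t\,dc+c\,dt, & dN&=h\,da-z\,dc+(g-az)\,dt.
\end{aligned}$$
After substitution, the coefficients of $da,dc,dt$ are $Nt,N,0$. This proves (4).

For $s\in K$, let $T_s$ be the block through $o$ and $(0,s,1)$. The transversals of the pair $(0,0),(0,1)$ are exactly the blocks $T_s\cdot(0,\beta,0)$ with $s,\beta\in K$. Write
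$$r=s^\theta,\qquad n=1+sr,\qquad m=n^\theta=1+s^3r,\qquad w=s-s^2r .$$
Then $n=N(0,s,1)\neq0$, and
$$(1+w)(1-r)+(1-w)(1+r)=-n^2. \tag{5}$$

By (3), the image of $(0,s,1)$ under $\omega$ is
$$(\alpha,t_0,\gamma)=\Big(\frac{1-s}{n},\ -\frac rn,\ -\frac{1+r}{n^2}\Big).$$
So $T_s$ consists of $o$ and the points $x(s,u)=(\alpha,t_0+u,\gamma)\omega$, for $u\in K$.

Since $\omega$ is an involution, at $(\alpha,t_0,\gamma)$ we have $h=0$, $z=-1/n$, $N=1/n$ and $g=-s/n$. In general, replacing $t$ by $t+u$ adds $(g-az)u+(t-a^{1+\theta})u^\theta+u^{1+\theta}$ to $N$. Hence the values of $h$ and $N$ at $(\alpha,t_0+u,\gamma)$ are
$$h(u)=\gamma u-\alpha^\theta u^\theta=-\frac{1+r}{n^2}\,u-\frac{1-r}{m}\,u^\theta, \tag{6}$$
$$N(u)=u^{1+\theta}+\frac1n+O(u),\qquad\text{where}\quad O(u)=\frac{1+w}{n^2}\,u-\frac{1-w}{m}\,u^\theta. \tag{7}$$

Write $a(s,u),t(s,u),c(s,u)$ for the coordinates of $x(s,u)$. By (3),
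$$a(s,u)=-\frac{h(u)}{N(u)},\qquad\text{and}\qquad c(s,u)=\frac{1+(1-s)u}{nN(u)}\ \text{ when }h(u)=0. \tag{8}$$

Treating $s,u$ as variables, we find $d\alpha=\gamma\,ds$ and $d\gamma=-t_0\gamma\,ds$. So (4) gives
$$dc(s,u)+t(s,u)\,da(s,u)=\frac{\gamma u}{N(u)}\,ds. \tag{9}$$

### 5.4. Special sets exist

**Proposition 5.** *For every $\lambda\in K\setminus\mathbb F_3$, the points $(0,0),(0,1),(0,\lambda)$ lie in a special set.*

*Proof.* Put
$$p=\lambda^\theta+\lambda+\lambda^2,\qquad q=\lambda^\theta-\lambda^2,\qquad e=\lambda^2+\lambda^\theta+\lambda^{1+\theta}.$$
Expanding gives
$$pq^\theta+p^\theta q=e^2,\qquad e^\theta-ep=-\lambda p^\theta,\qquad (q-p)e-e^\theta=-pq. \tag{10}$$
Note that $p=(\lambda-1)^\theta+(\lambda-1)^2$. Since $x\mapsto x^{2-\theta}$ is injective, $p$ and $q$ are non-zero. By the second identity in (10), $e\ne0$. Also $p+q=\lambda-\lambda^\theta\ne0$.

We may therefore define
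$$\kappa=\frac pq,\qquad \rho=\kappa^{2-\theta},\qquad s=\frac{\rho-1}{\rho+1},\qquad v=-\frac{ep}{e^\theta},\qquad u=\frac v{1-s}.$$
Then $\rho=(1+s)/(1-s)$. Putting $\nu=1+\rho^{1+\theta}$, we have
$$\nu=1+\kappa^{\theta-1}=\frac{e^2}{pq^\theta},\qquad n=-(1-s)^{1+\theta}\nu .$$

By (6), the equation $h(u)=0$ is equivalent to
$$u^{\theta-1}=-\rho^\theta n^{\theta-2}. \tag{11}$$
This in turn is equivalent to $v^{\theta-1}=\rho^\theta\nu^{\theta-2}$. It holds, because both sides equal $p^{\theta-1}e^{2\theta-4}$.

Raising (11) to the power $2+\theta$ gives $u^{1+\theta}=-\kappa^\theta/n$. From (11) and (5) we get $O(u)=-u/(1-r)=\nu v/n$. So, by (7) and (10),
$$nN(u)=1-\kappa^\theta+\nu v=\Big(\frac{(q-p)e-e^\theta}{eq}\Big)^{\theta}=-\Big(\frac pe\Big)^\theta .$$
By (10) we also have $1+v=-\lambda(p/e)^\theta$. Now (8) gives $a(s,u)=0$ and $c(s,u)=\lambda$.

Since $h(-u)=0$ too, the four distinct points $o$, $x(s,0)$, $x(s,u)$, $x(s,-u)$ of $T_s$ all have $a=0$. They lie on four distinct blocks through $\infty$, which include the three given ones. Each $(0,\beta,0)$ fixes these four blocks. So the infinitely many blocks $T_s\cdot(0,\beta,0)$ are transversals. ∎

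### 5.5. Special sets containing a vertical pair

**Proposition 6.** *A special set that contains a vertical pair lies on a vertical line.*

*Proof.* Consider four distinct points $(0,0),(0,1),(a_3,c_3),(a_4,c_4)$ with $a_3\neq0$. It suffices to show that they have only finitely many transversals.

If $T_s\cdot(0,\beta,0)$ is a transversal, there are distinct non-zero $u_3,u_4$ with
$$a(s,u_i)=a_i,\qquad c(s,u_i)-\beta a_i=c_i\qquad(i=3,4). \tag{12}$$
When $a_i\neq0$, put $b_i=1/a_i$. The first equation then says that $u_i$ is a zero of
$$N(u)+b_ih(u)=(u^\theta+P_i)(u+Q_i)+\frac1n-P_iQ_i, \tag{13}$$
where
$$P_i=\frac{1+w-b_i(1+r)}{n^2},\qquad Q_i=-\frac{1-w+b_i(1-r)}{m}.$$
By Lemma 3, each $s$ allows only finitely many $u_3$. The pair $(s,u_3)$ determines $\beta$. So it suffices to show that only finitely many $s$ occur.

We first discard $s=\pm1$, so that $\alpha\gamma\neq0$. For each $i$ with $a_i\ne0$, we also discard those $s$ for which $P_iQ_i=1/n$. They satisfy
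$$\big(1+w-b_i(1+r)\big)\big(1-w+b_i(1-r)\big)+nm=0 .$$
As a polynomial in independent variables $s,r$, the left side is non-zero, since at $r=0$ it equals $2-(s-b_i)^2$. By Lemma 3 we have discarded only finitely many values.

For the remaining $s$, (13) gives $u_i^\theta+P_i\ne0$. Hence
$$\frac{\partial a}{\partial u}(s,u_i)=-\frac{u_i^\theta+P_i}{b_iN(u_i)}\ne0\qquad\text{whenever }a_i\ne0. \tag{14}$$

**Case 1: $a_4=0$.** The pair $(s,u_4)$ solves $a(s,u)=0$, $c(s,u)=c_4$. A tangent vector annihilated by $da$ and $dc$ has $ds=0$, by (9). It then has $du=0$, because here $\partial a/\partial u=-\gamma/N(u_4)\neq0$. By Lemma 4 there are finitely many such pairs.

**Case 2: $a_4\ne0$ and $u_4\neq-u_3$.** Eliminating $\beta$ from (12) gives three equations in $s,u_3,u_4$:
$$a(s,u_3)=a_3,\qquad a(s,u_4)=a_4,\qquad b_3c(s,u_3)-b_4c(s,u_4)=b_3c_3-b_4c_4 .$$
Take a tangent vector annihilated by their differentials. By (9) and $N(u_i)=-b_ih(u_i)$, it satisfies
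$$\gamma\Big(\frac{u_3}{h(u_3)}-\frac{u_4}{h(u_4)}\Big)ds=0 .$$
Now $h(u)/u=\gamma-\alpha^\theta u^{\theta-1}$. Since $u_3/u_4\notin\mathbb F_3$, we have $u_3^{\theta-1}\ne u_4^{\theta-1}$. So $ds=0$, and (14) gives $du_3=du_4=0$. By Lemma 4 there are finitely many such triples.

**Case 3: $a_4\ne0$ and $u_4=-u_3$.** Write $u=u_3$, $b=b_3+b_4$ and $b'=b_3-b_4$. The functions $h$ and $O$ are odd, and $u^{1+\theta}$ is even. Subtracting and adding the two equations $N(u_i)+b_ih(u_i)=0$ gives
$$O(u)=b\,h(u),\qquad u^{1+\theta}+\frac1n=b'h(u). \tag{15}$$
Put
$$F=1+w+b(1+r),\qquad G=1-w-b(1-r).$$
By Lemma 3 we may discard the values of $s$ with $FG=0$. The first equation of (15) then reads $u^{\theta-1}=(F/G)\,m/n^2$. Raising it to the powers $1+\theta$ and $2+\theta$, and using (5) and (6), we obtain
$$u^2=\Big(\frac FG\Big)^{1+\theta}\frac nm,\qquad u^{1+\theta}=\Big(\frac FG\Big)^{2+\theta}\frac1n,\qquad h(u)=\frac uG .$$
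Squaring the second equation of (15) now yields
$$m\,\big(F^2F^\theta+G^2G^\theta\big)^2=b'^2\,n^3\,FG\,F^\theta G^\theta. \tag{16}$$

Both sides of (16) are polynomials in $s,r$. Regard $s,r$ as independent and put $r=0$. Then $m$ and $n$ become $1$, and
$$F,\ G\ \text{ become }\ 1\pm(s+b),\qquad F^\theta,\ G^\theta\ \text{ become }\ 1+b^\theta s^3\pm b^\theta .$$
If $b\ne0$, the left side of (16) has degree 10 in $s$ and the right side has degree at most 8. If $b=0$, the left side has degree 4 and the right side has degree at most 2. So (16) is not a polynomial identity. By Lemma 3 it has only finitely many solutions $s$. ∎

### 5.6. Conclusion

Let $A$ be the automorphism group of the unital. Call a subset of $\Pi$ *closed* if it contains every special set with which it shares at least two points. This notion is invariant under $A_\infty$.

*A vertical line is the smallest closed set containing any two of its points.* Indeed, it is closed by Proposition 6. By Proposition 5, a closed set containing $(0,0)$ and $(0,1)$ contains every $(0,\lambda)$ with $\lambda\notin\mathbb F_3$. Rescaling by $H$ and using the pair $(0,0),(0,\lambda)$, we see that it also contains $(0,-1)$. The claim follows because $R_\infty$ is transitive on vertical pairs.

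Suppose that an element of $A_\infty$ maps a vertical line to a set $\Gamma$ that is not a vertical line. Then $\Gamma$ is also the smallest closed set containing any two of its points. This has two consequences:

1. The set $\Gamma$ contains no vertical pair.
2. Any element of $A_\infty$ that interchanges two points of $\Gamma$ stabilises $\Gamma$.

Choose three points $(a_i,c_i)\in\Gamma$, $i=1,2,3$. By the first consequence, the $a_i$ are distinct. For $i=2,3$, transitivity on ordered non-vertical pairs gives an element $j_i\in R_\infty$ interchanging $(a_1,c_1)$ and $(a_i,c_i)$. By the second consequence, $j_i$ stabilises $\Gamma$.

The element $j_i$ acts affinely on first coordinates, and hence as $a\mapsto a_1+a_i-a$. Therefore $j_2j_3$ lies in $U$ and has first coordinate $a_3-a_2\neq0$. By (2), its cube moves every point of $\Pi$ to a different point on the same vertical line. This cube stabilises $\Gamma$, which contradicts the first consequence.

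So $A_\infty$ permutes the vertical lines. Since $A=A_\infty R$, the group $A$ preserves the set of spheres. By (S), $A=R\rtimes\operatorname{Aut}(K,\theta)$. ∎

## References

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BT1] A. Borel, J. Tits, Groupes réductifs, *Publ. Math. IHÉS* 27 (1965).

[BT2] A. Borel, J. Tits, Homomorphismes "abstraits" de groupes algébriques simples, *Ann. of Math.* 97 (1973).

[DV] T. De Medts, H. Van Maldeghem, Moufang sets of type $F_4$, *Math. Z.* 265 (2010).

[DW] T. De Medts, R. M. Weiss, The norm of a Ree group, *Nagoya Math. J.* 199 (2010).

[HSV] F. Haot, K. Struyve, H. Van Maldeghem, Ree geometries, *Forum Math.* 23 (2011); arXiv:0909.3211.

[Ka] W. M. Kantor, Homogeneous designs and geometric lattices, *J. Combin. Theory Ser. A* 38 (1985).

[KS] N. Knarr, M. Stroppel, Unitals over composition algebras, *Forum Math.* 26 (2014).

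[Lü] H. Lüneburg, Some remarks concerning the Ree groups of type $(G_2)$, *J. Algebra* 3 (1966).

[ON] M. E. O'Nan, Automorphisms of unitary block designs, *J. Algebra* 20 (1972).

[St] M. Stroppel, Orthogonal polar spaces and unitals, *Innov. Incidence Geom.* 12 (2011), 167–179.

[SV] M. Stroppel, H. Van Maldeghem, Automorphisms of unitals, *Bull. Belg. Math. Soc. Simon Stevin* 12, no. 5 (2006), 895–908.

[Str] K. Struyve, Moufang sets related to polarities in exceptional Moufang quadrangles of type $F_4$, *Innov. Incidence Geom.* 10 (2009), 121–132.

[T1] J. Tits, Les groupes simples de Suzuki et de Ree, *Séminaire Bourbaki*, exposé 210 (1960/61).

[T2] J. Tits, Classification of algebraic semisimple groups, *Proc. Sympos. Pure Math.* 9 (1966).

[VM] H. Van Maldeghem, Moufang lines defined by (generalized) Suzuki groups, *European J. Combin.* 28 (2007), 1878–1889.
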